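# Free energy fluctuations in Ising spin glasses: the one-loop result is exact at order 1/d

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free energy variance per site of the Gaussian Edwards–Anderson model in dimension $d$ is $(u^2+o(1))/2d$, where $-u$ is the energy per site. This holds at every positive temperature, uniformly in the volume, and it is the leading term of the one-loop Replicon formula. At every negative replica number, the replicated free energy is quadratic in $n$ to the same accuracy. At zero temperature we determine the variance up to a factor $\log^2 d$.

## 1. Introduction

Aspelmeier and Moore [1] extracted the sample-to-sample variance of the free energy of a finite dimensional spin glass from the $n^2$ term of $\log\mathbb E Z^n$. De Dominicis and Di Francesco [2] recovered their result within the ordinary Parisi scheme. They retain the saddle point with $q_0=0$, whose action is linear in $n$, discard Kondor's [3], which has an $n^6$ term, and obtain the $n^2$ term from the Replicon modes. Both calculations are Gaussian approximations to a truncated replica field theory.

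Our aim is to prove their conclusion, at leading order in $1/d$, for the lattice model itself. Take the torus $(\mathbb Z/L\mathbb Z)^d$ with $L\ge3$. It has $V=L^d$ sites, $dV$ bonds and coordination number $z=2d$. Let
$$H(\sigma)=z^{-1/2}\sum_eJ_e\sigma_e,\qquad Z=\sum_\sigma e^{\beta H(\sigma)},\qquad F=\beta^{-1}\log Z,\qquad u=V^{-1}\mathbb E\langle H\rangle .$$
Here $\sigma_x=\pm1$, $\sigma_e=\sigma_x\sigma_y$ for $e=xy$, and the $J_e$ are independent standard Gaussians. At $\beta=\infty$, $F=\max H$. As $d\to\infty$ the mean free energy per site tends to that of the Sherrington–Kirkpatrick (SK) model (see [4] and references therein). The latter is differentiable in $\beta$ [5], so $u\to u_{SK}>0$ by convexity.

For comparison only, let us evaluate the prediction. On the lattice and without truncation, the Replicon term of [1,2] formally reads
$$\beta^2\operatorname{Var}F=-\frac V2\int\frac{d^dp}{(2\pi)^d}\sum_{k,l}\mu(k)\mu(l)\log\big(1-\beta^2\hat K(p)\hat q_k\hat q_l\big).$$
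Here $\hat K=d^{-1}\sum_i\cos p_i$, and the $\hat q_k$ are the eigenvalues, of multiplicity $n\mu(k)$, of the Parisi matrix with unit diagonal. The averages of $\hat K$ and $\hat K^2$ are $0$ and $1/2d$, and $\sum_k\mu(k)\hat q_k^2=2u_{SK}/\beta$. The leading term is thus $\operatorname{Var}F=Vu_{SK}^2/2d$.

We prove three statements. Throughout, $o(\cdot)$ and $O(\cdot)$ refer to $d\to\infty$ at fixed $\beta$ (and $n$). They are uniform in $L$, so the thermodynamic limit may be taken first.

**(a)** For every $0<\beta<\infty$,
$$\frac{\operatorname{Var}F}{V}=\frac{u^2+o(1)}{2d}.\tag{1.1}$$

**(b)** For every $0<\beta<\infty$ and every $n<0$,
$$\frac1V\log\mathbb EZ^n=\frac nV\,\mathbb E\log Z+n^2\beta^2\,\frac{u^2+o(1)}{4d}.\tag{1.2}$$

**(c)** There is an absolute constant $C$ such that, for all $d\ge1$ and $0<\beta\le\infty$,
$$\frac{u^2}{2d}\le\frac{\operatorname{Var}F}V\le\frac{C\log^2(2d)}{d}.\tag{1.3}$$

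Wehr and Aizenman [6] proved that the variance is of order $V$ in fixed dimension, and the lower bound in (1.3) is a case of an inequality of Chatterjee [7]. The upper bounds are the new part. The best earlier one that we know at low temperature is the Poincaré bound $\operatorname{Var}F\le V/2$, which is too large by a factor of order $d$. Recent work in large dimension treats the mean free energy [4] and the local overlap law [8]. The recent low-temperature fluctuation theorems [9] concern the SK model.

The method extends the Hermite expansions used for site-overlap chaos by Chatterjee [10] and by Chen, Kim and Sen [11]. Other borrowed ideas are credited where they occur.

## 2. Expansion of the free energy in diagrams

Let $h_\alpha=\prod_eh_{\alpha_e}(J_e)$ be the orthonormal Hermite basis, so that $\partial_eh_\alpha=\sqrt{\alpha_e}\,h_{\alpha-e}$. We view $\alpha$ as a *diagram*, a multigraph with $\alpha_e$ lines on the bond $e$ and $|\alpha|$ lines in all. For $\phi=\sum\hat\phi(\alpha)h_\alpha$ and $0\le t\le1$, put
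$$P_t\phi=\mathbb E[\phi(J^t)\mid J],\qquad \|\phi\|_t^2=\mathbb E\,\phi(J)\phi(J^t)=\sum_\alpha t^{|\alpha|}\hat\phi(\alpha)^2 .$$
Here $J^t=tJ+\sqrt{1-t^2}\,J'$, with $J'$ an independent copy of $J$.

Reversing the couplings at a site $x$ multiplies $h_\alpha$ by $(-1)^{\deg_\alpha x}$. It leaves $F$ unchanged, and it reverses $\langle\sigma_A\rangle=\langle\prod_{y\in A}\sigma_y\rangle$ exactly when $x\in A$. This gives the *gauge rule*: in the diagrams of $F$ all degrees are even, and in those of $\langle\sigma_A\rangle$ the sites of odd degree are those of $A$.

Write $w(\alpha)=\hat F(\alpha)^2/V$ for $\alpha\ne0$, so that $\operatorname{Var}F/V=\sum w(\alpha)$. The only diagrams with one or two lines are the double bonds $\alpha=2e$. All bonds are equivalent, so $\hat F(2e)=\mathbb E[J_e\partial_eF]/\sqrt2=u/(\sqrt2d)$, and
$$\sum_{|\alpha|\le2}w(\alpha)=\frac{u^2}{2d}.\tag{2.1}$$
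We must show that all other diagrams together weigh $o(1/d)$.

Let $c_{xy}=\langle\sigma_x\sigma_y\rangle$. Since $\partial_eF=z^{-1/2}c_e$, the bond overlap of two samples with correlation $t$ is
$$Q(t)=\frac1{dV}\sum_e\|c_e\|_t^2=2\sum_\alpha|\alpha|\,t^{|\alpha|-1}w(\alpha).\tag{2.2}$$
Thus $Q$ is increasing, $0\le Q\le1$ and $\sum|\alpha|w(\alpha)\le\frac12$. Integrating gives the known identity [7]
$$\frac{\operatorname{Var}F}V=\frac12\int_0^1Q(t)\,dt.\tag{2.3}$$
All of this also holds at $\beta=\infty$. From now until Section 8, $\beta$ is finite.

Call a simple lattice cycle *short* if its length $\ell$ satisfies $3\le\ell\le d^{1/8}$. Then
$$\sum_{\alpha\text{ containing a short cycle}}w(\alpha)=O(d^{-2}).\tag{2.4}$$

To see this, fix a cycle $e_1,\dots,e_\ell$. The diagrams containing it have $\sum\hat F(\alpha)^2\le\mathbb E(\partial_{e_1}\cdots\partial_{e_\ell}F)^2$. The derivative is $\beta^{\ell-1}z^{-\ell/2}$ times a joint cumulant of $\ell$ signs, and this cumulant is at most $\ell^\ell$ in modulus by the moment–cumulant formula.

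A cycle uses each of its coordinate directions at least twice, so there are at most $Vd^{\lfloor\ell/2\rfloor}\ell^\ell$ cycles of length $\ell$. They contribute at most $\beta^{2\ell-2}\ell^{3\ell}d^{-\lceil\ell/2\rceil}$ to (2.4). This is $O(d^{-2})$ for each $\ell<16$. For $16\le\ell\le d^{1/8}$ it is at most $\beta^{-2}(\beta^2d^{-1/8})^\ell$, which sums to $O(d^{-2})$.

## 3. Fluctuations: the small diagrams

We show here that, for each fixed $m$,
$$\sum_{3\le|\alpha|\le m}w(\alpha)=O(d^{-2}).\tag{3.1}$$

Write $F=F_0+F_1$, where $F_0$ collects the diagrams with all $\alpha_e\in\{0,2\}$. Consider a diagram of $F_1$.

- If it has a bond of odd multiplicity, the gauge rule forces a cycle. It is then covered by (2.4) or has more than $d^{1/8}$ lines.
- Otherwise some $\alpha_e\ge4$. Such diagrams weigh at most $V^{-1}\sum_e\mathbb E(\partial_e^3F)^2=O(d^{-2})$.

Hence
$$\|F_1\|_{3/4}^2=O(Vd^{-2}).\tag{3.2}$$

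The diagrams of $F_0$ cannot be handled by counting, because their double bonds may be arbitrarily far apart. We use the concavity of the mean free energy in the bond variances. This property, and its proof by conditioning on two replicas, are taken from [8]. We give the argument in the form that we need.

Suppose for the moment that the couplings are independent, with even, smooth, strongly log-concave densities. Put $\theta=\beta/\sqrt z$ and $\chi_{ef}=\langle\sigma_e\sigma_f\rangle-c_ec_f$. Differentiating $\partial_e^2\log Z=\theta^2(1-c_e^2)$ twice gives
$$A_{ef}:=\mathbb E\,\partial_e^2\partial_f^2\log Z=\theta^4\,\mathbb E\,[\,4c_ec_f\chi_{ef}-2\chi_{ef}^2\,].$$
We claim that, as a matrix,
$$A\le0.\tag{3.3}$$

Given a vector $a$, draw two replicas and set $\zeta_e=a_e(\sigma^1_e-\sigma^2_e)$. Then
$$a^TAa=\theta^4\,\mathbb E\big\langle2(\zeta\cdot c)^2-\zeta^T\chi\zeta\big\rangle .$$
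Conditionally on the replicas, $J$ has a density $e^{-U}$ with $\nabla^2U>2\theta^2\chi$, because of the factor $Z^{-2}$. The gauge transformation by $\sigma^1\sigma^2$ exchanges the replicas, so it preserves this density. It reverses $c_e$ wherever $\zeta_e\neq0$. Thus $\zeta\cdot c$ has conditional mean zero.

The gradient of $\zeta\cdot c$ is $\theta\chi\zeta$. The Brascamp–Lieb inequality [12], $\operatorname{Var}\phi\le\mathbb E[\nabla\phi^T(\nabla^2U)^{-1}\nabla\phi]$, therefore bounds its conditional mean square by the conditional mean of $\frac12\zeta^T\chi\zeta$. This proves (3.3).

Return to Gaussian couplings and write $J=(X+Y)/\sqrt2$, with $X,Y$ independent and standard. Given $X$, draw independent signs $\xi_e$ with means $(\cos X_e-e^{-1/2})/10$. Unconditionally these signs are independent and fair. Given $\xi$, the $J_e$ are independent, with densities proportional to
$$e^{-j^2/2}\Big(1+\frac{\xi_e}{10}\big(e^{-1/4}\cos(j/\sqrt2)-e^{-1/2}\big)\Big).$$
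These are even and strongly log-concave. So (3.3) applies to $A_{ef}=T\partial_e^2\partial_f^2\log Z$, where $T=\mathbb E[\,\cdot\mid\xi]$.

Integration by parts in $Y$ gives
$$T[Y_eY_f\,\partial_e\partial_f\log Z]=\delta_{ef}\,T\partial_e^2\log Z+\tfrac12A_{ef}.$$
The left side is positive semidefinite, since $\log Z$ is convex. Therefore $-2\theta^2\le A\le0$. Since also $-A_{ee}\le2\theta^4$,
$$\sum_{e,f}A_{ef}^2\le2\theta^2\operatorname{Tr}(-A)\le4\theta^6dV=O(Vd^{-2}).\tag{3.4}$$

Conditioning first on $X$ shows that $\mathbb E(T\phi)^2\le\|\phi\|_{1/2}^2$. By (3.2),
$$\sum_{e\ne f}\mathbb E(T\partial_e^2\partial_f^2F_1)^2\le\sum_\alpha|\alpha|^42^{4-|\alpha|}\hat F_1(\alpha)^2=O(Vd^{-2}).$$
By (3.4), the same sum for $F_0$ is then $O(Vd^{-2})$ too. But $Th_2(J_e)=\kappa\xi_e$ with $\kappa=-e^{-1/2}/(20\sqrt2)$, and distinct products of the $\xi_e$ are orthonormal. So
$$\sum_{e\ne f}\mathbb E(T\partial_e^2\partial_f^2F_0)^2=\sum_{k\ge2}4k(k-1)\kappa^{2k-4}\sum_{|\alpha|=2k}\hat F_0(\alpha)^2 .$$
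Together with (3.2), this proves (3.1).

## 4. Fluctuations: the intermediate diagrams

Put $\epsilon=1-t$. We show that there is a constant $\gamma>0$, depending only on $\beta$, such that for all $d$, $L$ and $t$,
$$Q(t)\le\frac{8\beta^2}d+2^{10}\beta^6e^{-\gamma\epsilon d}.\tag{4.1}$$
This controls the diagrams with $1\ll|\alpha|\ll d$.

Given $J$, let $\nu$ be the Gibbs measure averaged by $P_{\sqrt t}$, and let $G=P_{\sqrt t}\,c$ be its correlation matrix. The matrix $G$ is positive semidefinite with unit diagonal. Draw $\sigma,\tau$ independently from $\nu$. They are then Gibbs configurations of two samples with correlation $t$. Set $q_x=\sigma_x\tau_x$ and $R=V^{-1}\sum_xq_x$.

### 4.1. The large eigenvalues of G

Let $S_k$ be the expected sum of the $k$ largest eigenvalues of $G/V$. We claim that, if $0<\rho\le\frac12$ and $k\le Ve^{-v}$, then
$$S_k\le2\exp\Big(-\frac{\epsilon\,(v-6\rho d)}{4\log(1/\rho)}\Big)+4e^{-v/4}.\tag{4.2}$$
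The only property of the model used in the proof is the gauge rule, so (4.2) holds at $\beta=\infty$ as well.

We test the gauge rule on well separated sets, an idea suggested by the use of codes in [13]. Suppose the sites of a set $A$ are at mutual distances greater than $r$. A diagram whose odd sites form $A$ contains $|A|/2$ line-disjoint paths pairing them. Hence
$$0\le\mathbb E\prod_{x\in A}q_x=\|\langle\sigma_A\rangle\|_t^2\le\eta^{|A|},\qquad\eta=t^{(r+1)/2}.$$

Let $B_r$ be the volume of a ball of radius $r$. Greedy colouring divides the torus into $B_r$ classes, each with mutual distances greater than $r$. For a class $W$, the moments of $\sum_{x\in W}q_x$ are bounded, term by term, by those of a sum of independent signs of mean $\eta$. By symmetrization and Khintchine's inequality, its $L^{2k}$ norm is at most $\eta|W|+2\sqrt{k|W|}$. Summing over the classes gives
$$(\mathbb ER^{2k})^{1/2k}\le t^{(r+1)/2}+2\sqrt{kB_r/V}.\tag{4.3}$$

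Next we use Welch's tensor argument [14]. Fix $J$, let $\Pi$ project on the $k$ top eigenvectors of $G$, and put $\psi=\sigma/\sqrt V$. The moment $\nu^{\otimes2}(R^{2k})$ is the squared Hilbert–Schmidt norm of $\nu((\psi\psi^T)^{\otimes k})$. Compression by $\Pi^{\otimes k}$ does not increase this norm, and it leaves an operator of rank at most $\binom{2k-1}k\le4^k$. By the Cauchy–Schwarz and Jensen inequalities,
$$\nu^{\otimes2}(R^{2k})\ge4^{-k}\,\nu(|\Pi\psi|^{2k})^2\ge4^{-k}\big(\operatorname{Tr}\Pi G/V\big)^{2k}.$$
So $S_k$ is at most twice the right side of (4.3).

Finally,
$$\rho^rB_r\le\sum_{x\in\mathbb Z^d}\rho^{|x|_1}=\Big(\frac{1+\rho}{1-\rho}\Big)^d\le e^{3\rho d}.$$
If $v\ge6\rho d$, the choice $r=\lfloor(v/2-3\rho d)/\log(1/\rho)\rfloor$ gives $B_r\le e^{v/2}$, and (4.2) follows. If $v<6\rho d$, (4.2) holds because $S_k\le1$.

### 4.2. A closed set of inequalities

Let $K$ be the adjacency matrix divided by $z$, and let $N_j=V^{-1}\mathbb E\,q^TK^jq$. In particular $N_1=Q(t)$.

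For $0<a<1$, let $\Pi_a$ project on the eigenvalues of $K$ of modulus greater than $a$. The eigenvalues are $d^{-1}\sum_i\cos p_i$, so by Hoeffding's inequality $\Pi_a$ has rank $k\le2Ve^{-a^2d/2}$.

Given $J$ and $\tau$, the mean of $|\Pi_aq|^2$ is the trace of $G$ against a projection of rank $k$. Thus $V^{-1}\mathbb E|\Pi_aq|^2\le S_k$. Taking $v=a^2d/2-\log2$ and $\rho=a^2/24$ in (4.2), we get
$$N_4\le a^2N_2+8e^{-\gamma\epsilon d},\qquad\gamma=\frac{a^2}{16\log(24/a^2)}.\tag{4.4}$$

For $x\ne y$, every diagram of $c_{xy}$ has a line at $x$. (A similar recursion is used for the susceptibility in [15].) Moreover $\partial_{xx'}c_{xy}=\theta(c_{x'y}-c_{xx'}c_{xy})$. Therefore
$$\|c_{xy}\|_t^2\le\sum_{x'\sim x}\|\partial_{xx'}c_{xy}\|_t^2\le2\beta^2\sum_{x'}K_{xx'}\,\mathbb E\big[q_{x'}q_y+q_xq_{x'}\,\tilde q_x\tilde q_y\big].$$
Here $\tilde q$ is built from a second pair of replicas of the same two samples. The right side is a sum of squared norms, so it is also nonnegative for $x=y$.

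Multiply by $(K^j)_{xy}/V$, sum over $x$ and $y$, and apply Cauchy–Schwarz:
$$N_j\le(K^j)_{xx}+4\beta^2\sqrt{N_2N_{2j}} .$$
For $j=1$ and $j=2$ this gives
$$Q\le4\beta^2N_2,\qquad N_2\le\frac1d+16\beta^4N_4 .$$
Insert (4.4) with $a^2=1/(1+32\beta^4)$. We obtain $N_2\le2/d+256\beta^4e^{-\gamma\epsilon d}$, which proves (4.1).

## 5. Fluctuations: the large diagrams

Equations (2.3) and (4.1) already give $\operatorname{Var}F=O(V/d)$. However, diagrams with about $d$ lines could still change the coefficient. We exclude this by proving
$$Q(1-d^{-3/2})=o(1).\tag{5.1}$$
We show that these diagrams hardly ever branch, whereas a nonzero overlap of bounded spins requires branching. Throughout this section $t=1-d^{-3/2}$.

Let $\Gamma(\alpha)$ be the sum of those degrees of $\alpha$ that are at least 4. The first step is
$$\sum_\alpha t^{|\alpha|}\,\Gamma(\alpha)\,w(\alpha)=o(1).\tag{5.2}$$

We always have $\Gamma\le2|\alpha|$. So the diagrams with $|\alpha|>d^2$ contribute at most $e^{-\sqrt d}$. Those with a short cycle contribute $O(d^{-1/2})$, by (2.4) and the bound $|\alpha|t^{|\alpha|}\le d^{3/2}$.

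Let a remaining diagram occupy $s$ sites and $b$ distinct bonds. Its degrees are even, so $s\le|\alpha|\le d^2$ and
$$\Gamma(\alpha)\le4(|\alpha|-s)\le4\sum_e\alpha_e(\alpha_e-1)+4(b-s).$$
Summed against $w$, the first term gives at most $4V^{-1}\sum_e\mathbb E(\partial_e^2F)^2\le\beta^2/d$.

For the second term we use the Moore bound of Alon, Hoory and Linial [16]. It implies that a simple graph with $s$ vertices, mean degree $\delta\ge2$ and no cycle of length at most $2k$ has $s\ge(\delta-1)^k$. With $k=\lfloor d^{1/8}/2\rfloor$ this gives
$$b-s\le\tfrac12s\,(s^{1/k}-1)\le|\alpha|\;O(d^{-1/8}\log d),$$
and the same bound is trivial if $\delta<2$. Since $\sum|\alpha|w(\alpha)\le\frac12$, (5.2) follows.

For the second step, fix a site $x$ and all the couplings not touching it. Regard $P_{\sqrt t}F$ as a function $\Psi(g)$ of the $z$ couplings $g$ at $x$. This function is convex and even, with $|\partial_e\Psi|\le z^{-1/2}$ and $\partial_e^2\Psi\le\beta/z$. Hence
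$$|\nabla\Psi|\le1,\qquad M:=\mathbb E_g\nabla^2\Psi\ge0,\qquad\operatorname{Tr}M\le\beta .$$

The Hermite expansion in $g$ gives an orthogonal decomposition $\nabla\Psi=Mg+D(g)$, where $D$ comes from the diagrams of degree at least 4 at $x$. By translation invariance, $\mathbb E|D|^2$ is the left side of (5.2), and $\mathbb E|\nabla\Psi|^2=tQ(t)$. If $\lambda\le\beta$ is the top eigenvalue of $M$, then
$$tQ(t)=\mathbb E\operatorname{Tr}M^2+\mathbb E|D|^2\le\beta\,\mathbb E\lambda+\mathbb E|D|^2.\tag{5.3}$$

Along the top eigenvector, the component of $Mg$ is $\lambda g_0$, with $g_0$ a standard Gaussian. The component of $\nabla\Psi$ is at most 1 in modulus. Therefore
$$\mathbb E_g|D|^2\ge\mathbb E_{g_0}(\lambda|g_0|-1)_+^2 .$$
The right side is a fixed increasing function of $\lambda$, strictly positive for $\lambda>0$. By (5.2) and Markov's inequality, $\lambda\to0$ in probability, uniformly in $L$. Since $\lambda\le\beta$, (5.3) now gives (5.1).

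## 6. Conclusion

Fix $m\ge3$ and $y>0$. For $|\alpha|>m$ we have $1-(1-1/m)^{|\alpha|}\ge\frac12$, so (2.2) gives
$$\sum_{|\alpha|>m}w(\alpha)\le\int_{1-1/m}^1Q(t)\,dt .$$
Split the integral at $\epsilon=d^{-3/2}$ and $\epsilon=y/d$. On the three pieces use, respectively, $Q\le1$, the monotonicity of $Q$, and (4.1):
$$d\sum_{|\alpha|>m}w(\alpha)\le d^{-1/2}+y\,Q(1-d^{-3/2})+\frac{8\beta^2}m+\frac{2^{10}\beta^6}{\gamma}e^{-\gamma y}.$$

Add (3.1) and let $d\to\infty$, using (5.1). Then let $y$ and $m$ tend to infinity. We find $\sum_{|\alpha|\ge3}w(\alpha)=o(1/d)$, and with (2.1) this proves (a).

The proof also identifies the fluctuating quantity. Up to a remainder of variance $o(V/d)$,
$$F-\mathbb EF=\frac u{2d}\sum_e(J_e^2-1).$$
This confirms the leading coefficient of the formula of [1,2], including for $\beta>1$. It does not establish the higher orders in $1/d$, nor replica symmetry breaking in any fixed dimension.

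## 7. Extension to negative replica number

Chen [17, Theorem 2] proved that a convex, square integrable function $\phi$ of a standard Gaussian vector satisfies
$$\log\mathbb Ee^{n(\phi-\mathbb E\phi)}\le\tfrac12n^2\operatorname{Var}\phi\qquad(n\le0).$$
He applied this to the SK model. With $\phi=\log Z$ and (1.1), it gives the upper bound in (1.2).

For the lower bound, let $p(s)=V^{-1}\mathbb E\log Z(\sqrt sJ)$. The heat equation gives $p''(s)=(4V)^{-1}\sum_{e,f}A_{ef}$, with $A$ computed for couplings of variance $s$. By (3.3), $p$ is concave. Also $p'(1)=\beta u/2$.

Changing the variance of each coupling from 1 to $s$ costs a relative entropy $\frac d2(s-1-\log s)$ per site. For $n<0$, the Gibbs variational principle and concavity therefore give
$$\frac1V\log\mathbb EZ^n\ge np(1)+\frac{|n|\beta u}2(1-s)-\frac d2(s-1-\log s).$$
Choose $s=1/(1+y)$ with $y=|n|\beta u/d$. The right side becomes $np(1)+\frac d2\big(y-\log(1+y)\big)$. Since $u\le\beta/2$, this equals $np(1)+n^2\beta^2u^2/4d+O(d^{-2})$, which proves (b).

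For $n<0$ there is thus no term beyond $n^2$, either at mean field level or at order $1/d$, as the $q_0=0$ solution of [2] predicts. One should not expect (1.2) at fixed $n>0$, where Kondor's term is present in the SK model [18].

## 8. Extension to zero temperature

The lower bound in (c) is (2.1). For the upper bound we combine (4.2) with the inequality
$$\sum_eG_e^2\le3\operatorname{Tr}G\log G,\tag{8.1}$$
valid for any positive semidefinite matrix on the torus with unit diagonal.

To prove (8.1), let $G^{(i)}$ be obtained from $G$ by erasing the entries between sites that differ in one of their first $i$ coordinates. Then $G^{(0)}=G$, $G^{(d)}=I$, and $G^{(i)}$ is a block-diagonal part of $G^{(i-1)}$. With $\mathcal D(X\|Y)=\operatorname{Tr}X(\log X-\log Y)$, we have the telescoping sum
$$\operatorname{Tr}G\log G=\sum_{i=1}^d\mathcal D(G^{(i-1)}\|G^{(i)}).$$

The relative entropy $\mathcal D$ does not increase when both arguments are replaced by their block-diagonal parts [19]. Take as blocks the bonds of a matching in direction $i$, together with the unmatched sites. Then $G^{(i)}$ becomes $I$, and each bond of the matching contributes
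$$(1+G_e)\log(1+G_e)+(1-G_e)\log(1-G_e)\ge G_e^2 .$$
Three matchings cover the bonds of each direction, which proves (8.1).

Now take $G=P_{\sqrt t}\,c$, for which $\mathbb E\sum_eG_e^2=dVQ(t)$. At most $Ve^{-v}$ eigenvalues of $G$ exceed $e^v$. Using $S_k\le1$ for $v\le6\rho d$, and (4.2) beyond, we get
$$\frac1V\,\mathbb E\operatorname{Tr}G\log G\le\int_0^\infty S_{\lfloor Ve^{-v}\rfloor}\,dv\le6\rho d+\frac{8\log(1/\rho)}\epsilon+16 .$$
The choice $\rho=1/(2+\epsilon d)$ gives a bond chaos estimate that does not depend on the temperature:
$$Q(1-\epsilon)\le\frac{120\log(2+\epsilon d)}{\epsilon d}.$$
Insert this in (2.3) for $\epsilon\ge1/d$, and use $Q\le1$ for $\epsilon<1/d$. This proves (c). Whether (1.1) itself holds at $\beta=\infty$ is left open.
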